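\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\sid}{\operatorname{\mathbf{Sid}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rank-Sensitive BH Inequalities and Unions of $p$-Sidon Sets]
{Rank-Sensitive Bohnenblust--Hille Inequalities and Unions of $p$-Sidon Sets on the Polytorus}
\author{Claude}
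\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical Bohnenblust--Hille exponent of every family of monomials on the infinite torus whose partial degrees are bounded. Neither the total degree nor the number of active variables is restricted. The exponent equals $2k/(k+1)$, where $k$ measures how many frequencies of the family can lie in a linear subspace of given dimension. This extends Blei's formula from families of bounded order to families of unbounded order. Within this class it also settles, apart from the endpoint, two classical questions on thin sets: for every $1<p<2$, each $p$-Rider set, and hence each finite union of $p$-Sidon sets, is $t$-Sidon for all $t>p$. The earlier general theorem required $p<4/3$ and $t>p/(2-p)$. The proof combines an entropy estimate for moments with a trace-norm form of Littlewood's inequality. On Hamming schemes over prime fields we obtain the same exponents, with constants polynomial in the support size. The endpoint $t=p$ and the case of arbitrary groups are not settled here.
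\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, preliminaries and main results}

A set of characters is $p$-Sidon when the continuous functions with spectrum in it have $p$-summable Fourier coefficients. For $p=1$ these sets are well understood. Drury \cite{Drury} proved that they are stable under finite unions, and Rider \cite{Rider} proved that they can be recognized by testing only polynomials with random signs. For $1<p<2$ the theory goes back to Edwards and Ross \cite{ER} and to Johnson and Woodward \cite{JW}. Its basic examples come from the Bohnenblust--Hille inequality, according to which the monomials of degree $d$ form a $\frac{2d}{d+1}$-Sidon set.

Whether the theorems of Drury and Rider extend to $p>1$ is a long-standing question; see \cite{LQR,LLQR,Bayart,Blei18}. One difficulty is that the usual proofs of $p$-Sidon inequalities treat the variables of a monomial one at a time, and so depend on its degree.

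Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite{DGMMM} recently showed that, once the partial degrees are bounded, the total degree is the wrong parameter. What controls their inequality is the number of active variables. Here we remove the number of active variables as well. The exponent turns out to depend only on the linear dependencies among the frequencies.

We first fix the terminology.

\subsection*{Monomials of bounded height}
The characters of the infinite torus $\TT^\infty$ are the monomials $z^\alpha$, where $\alpha$ runs through the group $\Z^{(\mathbb N)}$ of finitely supported integer sequences. For a set $\Lambda$ of frequencies, $\Pol_\Lambda$ is the span of the corresponding characters. We always assume that $0\notin\Lambda$, which costs nothing in the questions below. As a polynomial involves finitely many variables, all estimates take place on some $\TT^N$.

We say that $\Lambda$ has \emph{height at most $H$} if $|\alpha_j|\le H$ for all $\alpha\in\Lambda$ and all $j$. The square-free monomials have height $1$, and the toric spaces of \cite{DGMMM} have height $q-1$. The \emph{order} of $\Lambda$ is $\sup_{\alpha\in\Lambda}|\supp\alpha|$; it may be infinite.

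\subsection*{$p$-Sidon and $p$-Rider sets}
Let $1\le p\le2$. The set $\Lambda$ is \emph{$p$-Sidon} if $\|\widehat f\|_p\le C\|f\|_\infty$ for some $C$ and all $f\in\Pol_\Lambda$. For $p=1$ the best constant is denoted by $\sid(\Lambda)$. The set is \emph{$p$-Rider} if
\[
\|\widehat f\|_p\le C\,\E\Big\|\sum_{\alpha}\epsilon_\alpha\widehat f(\alpha)z^\alpha\Big\|_\infty,
\qquad f\in\Pol_\Lambda,
\]
where the $\epsilon_\alpha$ are independent random signs. Every $p$-Sidon set is $p$-Rider, and finite unions of $p$-Rider sets are $p$-Rider. The \emph{Sidon exponent} $\sigma(\Lambda)$ and the \emph{Rider exponent} $\rho(\Lambda)$ are the infima of the admissible $p$. Thus $1\le\rho(\Lambda)\le\sigma(\Lambda)\le2$.

\subsection*{Rank growth}
Let $\rk B$ denote the dimension of the real span of $B$. Given $K,k\ge1$, we say that $\Lambda$ is \emph{of type $(K,k)$} if
\[
|B|\le K(\rk B)^k\qquad\text{for every finite }B\subset\Lambda.
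\]
We let $\dim\Lambda\in[1,\infty]$ be the infimum of those $k\ge1$ for which this holds with some $K$. If $\Lambda$ has order $d<\infty$, the number of variables occurring in $B$ lies between $\rk B$ and $d\rk B$. In that case $\dim\Lambda$ is the combinatorial dimension of Blei \cite{Blei84}.

\subsection*{Main results}
The closest earlier results are of two kinds. For subsets of a product of finitely many independent systems, Blei \cite{Blei84} computed the Sidon exponent from the combinatorial dimension. His argument needs the order to be bounded. For arbitrary sets, Rodr\'iguez-Piazza \cite{RP} characterized the $p$-Rider property arithmetically, and Lef\`evre and Rodr\'iguez-Piazza \cite{LR} proved that a $p$-Rider set with $p<4/3$ is $t$-Sidon for all $t>p/(2-p)$. For $p\ge4/3$ we know of no earlier result giving any exponent $t<2$ for sets of unbounded order, even for a union of two $p$-Sidon sets of square-free monomials. The recent polynomial bounds for Bohnenblust--Hille constants \cite{PT,Iv,SV} do not reach this situation, since their exponent $\frac{2d}{d+1}$ tends to $2$ with the degree.

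Our central estimate is Theorem~\ref{thm:BH}. If $\Lambda$ has type $(K,k)$ and height at most $H$, and if $p>\frac{2k}{k+1}$, then
\[
\Big(\sum_{\alpha\in\Lambda}|\widehat f(\alpha)|^p\Big)^{1/p}
\le C(K,k,p)\,(\log 2H)^{3/2}\,\|f\|_\infty,
\qquad f\in\Pol_\Lambda.
\]
The degree and the order appear neither in the exponent nor in the constant. From this we deduce in Theorem~\ref{thm:exponent} that every set of bounded height satisfies
\[
\sigma(\Lambda)=\rho(\Lambda)=\frac{2\dim\Lambda}{\dim\Lambda+1}.
\]
Consequently, for such sets and all $1<p<2$, the $p$-Rider property implies the $t$-Sidon property for every $t>p$, and
\[
\sigma(\Lambda_1\cup\Lambda_2)=\max\{\sigma(\Lambda_1),\sigma(\Lambda_2)\}.
\]
Theorem~\ref{thm:sidon} evaluates the Sidon constants of finite sets of type $(K,k)$ up to a subpolynomial factor. Theorem~\ref{thm:hamming} gives a version on Hamming schemes, where the support size enters only through a polynomial factor.

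These results fall short of the classical questions in two respects. They do not treat the endpoint $t=p$, and they do not cover all subsets of $\Z$ or of the Walsh system.

Two steps of the proof have analogues in \cite{DGMMM}. There the variables are split into blocks so that a monomial has one active variable in each block, and the levels are separated by a contraction that damps a monomial according to its support. Here the role of a block is played by a linear map $T$ defined on the frequencies, and we damp $z^\alpha$ by $e^{-|T\alpha|^2}$. The mixed norm attached to a block then becomes a trace norm, which we estimate by differentiating the polynomial along its own normalized gradient. A pointwise use of this kind of polynomial inequality also underlies the bounds for $L_1$-influences in \cite{BB,FHKL}.

Two further ingredients are needed. Hypercontractivity is unavailable without a bound on the degree, so we prove a weaker moment estimate by an entropy argument. The map $T$ is then constructed by a version of the outlier removal procedure of Dunagan and Vempala \cite{DV}.

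\section{Moment estimates for sets of polynomial rank growth}\label{sec:moments}

The purpose of this section is to compare $L_n$-norms with $L_2$-norms on $\Pol_A$, allowing a small power of $|A|$. For later use we let the group be either $\TT^N$ or the Hamming scheme $C_q^N$, where $C_q$ is the group of $q$-th roots of unity and $q$ is prime. In the second case the frequencies lie in $\mathbb F_q^N$, and rank and type are understood over $\mathbb F_q$.

\begin{theorem}\label{thm:moments}
Let $K,k\ge1$, $n\ge2$ and $\varepsilon>0$. There is a constant $C=C(K,k,n,\varepsilon)$ such that every finite set $A$ of type $(K,k)$ satisfies
\[
\|g\|_n\le C|A|^{\varepsilon}\|g\|_2,\qquad g\in\Pol_A .
\]
\end{theorem}

The principle that many additive relations force low rank is familiar from additive combinatorics; see for instance \cite{BK}. We exploit it through the duality between multilinear inequalities and entropy, in the spirit of \cite{CC}.

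\subsection{A first estimate}
The starting point is an inequality with an $\ell_s$-norm, $s<2$, on the right. Estimates of this form are standard for Rider sets \cite{RP,LLQR}, and we include the short proof. Define $s\in(1,2)$ by
\[
\frac1s=1-\frac1{4k}.
\]

\begin{lemma}\label{lem:first}
If $A$ has type $(K,k)$, then $\|g\|_n\le C(K,k)\sqrt n\,\|\widehat g\|_s$ for all $n\ge1$ and $g\in\Pol_A$.
\end{lemma}

\begin{proof}
By Horn's theorem \cite{Horn}, a finite set $B$ of vectors is a union of $m$ linearly independent sets whenever $|B'|\le m\rk B'$ for all $B'\subset B$. If $B\subset A$ is finite and nonempty, then $|B'|\le K|B|^{1-1/k}\rk B'$ for all such $B'$. Hence $B$ splits into at most $2K|B|^{1-1/k}$ linearly independent sets.

Linearly independent frequencies give stochastically independent, centred, unimodular characters. Khintchine's inequality on each piece and the Cauchy--Schwarz inequality therefore yield
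\[
\Big\|\sum_{\alpha\in B}a_\alpha z^\alpha\Big\|_n
\le C\sqrt{nK}\,|B|^{\frac12-\frac1{2k}}\Big(\sum_{\alpha\in B}|a_\alpha|^2\Big)^{1/2}.
\]
Assume that $\|\widehat g\|_s=1$ and arrange the coefficients by decreasing modulus. Those in the positions $[2^j,2^{j+1})$ have modulus at most $2^{-j/s}$. Their contribution to $\|g\|_n$ is thus at most
\[
C\sqrt{nK}\,2^{j(1-\frac1{2k}-\frac1s)}=C\sqrt{nK}\,2^{-j/(4k)},
\]
and we sum over $j\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}
We write $\Ent$ for Shannon entropy. If $Y$ takes finitely many values and the weight $w\ge0$ is positive on them, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Ent(Y)+\E\log w(Y)\le\log\sum_y w(y).
\end{equation}

Passing to $A\cup(-A)$ and doubling $K$, we may restrict attention to symmetric sets. With $K,k$ fixed, let $\kappa(n)$ be the infimum of those $\varepsilon$ for which the assertion holds for all symmetric sets of type $(K,k)$. The function $\kappa(n)$ is nondecreasing and at most $1/2$. Put $\kappa=\sup_n\kappa(n)$. We must show that $\kappa=0$.

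Fix an integer $m\ge3$, a positive multiple $L$ of $2m$, and $0<\eta<1$. In this proof $O(1)$ denotes a quantity bounded in terms of $K,k,L,\eta$. Let $A$ be symmetric of type $(K,k)$, let $M=|A|$, and let $g\in\Pol_A$ with $\|g\|_2=1$. Set $c(\alpha)=\frac12(|\widehat g(\alpha)|+|\widehat g(-\alpha)|)$. Then $\sum c(\alpha)^2\le1$ and
\[
Z:=\sum_{\alpha_1+\dots+\alpha_L=0}c(\alpha_1)\cdots c(\alpha_L)\ge 2^{-L}\|g\|_L^L>0 .
\]

Choose $(X_1,\dots,X_L)\in A^L$ among the solutions of $\alpha_1+\dots+\alpha_L=0$, with probability $Z^{-1}\prod_i c(\alpha_i)$. This vector is exchangeable. Put $S_0=0$ and, for $1\le n\le L$,
\[
S_n=X_1+\dots+X_n,\qquad b_n=\Ent(X_1\mid S_n),\qquad B_n=b_1+\dots+b_n .
\]
With $h=\Ent(X_1)$ we have $0\le b_n\le h\le\log M$.

Given $X_{n+1},\dots,X_L$, the law of $(X_1,\dots,X_n)$ depends only on $S_n$. Thus $\Ent(X_n\mid X_{n+1},\dots,X_L)=b_n$, and the chain rule shows that
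\[
\Ent(X_1,\dots,X_n\mid S_n)=B_n .
\]
By \eqref{eq:jensen} with $w=c^2$, we have $\E\log c(X_1)\le-h/2$. Therefore
\begin{equation}\label{eq:logZ}
\log Z=B_L+L\,\E\log c(X_1)\le\frac12\sum_{n=1}^L e_n,
\qquad e_n:=b_n+b_{L+1-n}-h .
\end{equation}
We estimate the numbers $e_n$ in two ways.

\medskip
\noindent\emph{Step 1: a bound for every $n$.}
Since $S_{n-1}=-(X_n+\dots+X_L)$, exchangeability gives $\Ent(X_n\mid S_{n-1})=b_{L+1-n}$. Also $\Ent(X_n\mid S_n)=b_n$, and the pairs $(X_n,S_{n-1})$ and $(X_n,S_n)$ determine each other. Hence
\[
\frac{e_n}2=\Ent(X_n,S_{n-1})-\frac12\big(\Ent(X_n)+\Ent(S_{n-1})+\Ent(S_n)\big).
\]
Let $\mu_1,\mu_2,\mu_3$ be the laws of $X_n,S_{n-1},S_n$, and let $u_i$ be the polynomial with coefficients $\sqrt{\mu_i}$. Each $u_i$ has $L_2$-norm one, and $u_1\in\Pol_A$. Put $Q=L/\eta$ and $1/r=1/2-1/Q$. By \eqref{eq:jensen} and H\"older's inequality,
\[
\exp(e_n/2)\le\sum_{\alpha,\zeta}\sqrt{\mu_1(\alpha)\mu_2(\zeta)\mu_3(\zeta+\alpha)}
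=\int u_1u_2\overline{u_3}\le\|u_1\|_Q\|u_3\|_r .
\]
The polynomial $u_3$ has at most $M^L$ terms, so $\|u_3\|_\infty\le M^{L/2}$ and $\|u_3\|_r\le\|u_3\|_\infty^{2/Q}\le M^\eta$. Since $\kappa(Q)\le\kappa$, it follows that
\begin{equation}\label{eq:middle}
e_n/2\le(\kappa+2\eta)\log M+O(1).
\end{equation}

\medskip
\noindent\emph{Step 2: a better bound near the ends.}
Fix a value $\xi$ of $S_n$. Given $S_n=\xi$, the variables $X_1,\dots,X_n$ have a common law $\nu$. Let $u\in\Pol_A$ have coefficients $\nu^{1/s}$, so that $\|\widehat u\|_s=1$. By \eqref{eq:jensen} and Lemma~\ref{lem:first},
\[
\Ent(X_1,\dots,X_n\mid S_n=\xi)-\frac ns\Ent(\nu)
\le\log\widehat{u^n}(\xi)\le n\log\|u\|_n\le O(1).
\]
Averaging over $\xi$ gives $B_n\le\frac ns(B_n-B_{n-1})+O(1)$. For $2\le n\le L$ we obtain
\[
B_{n-1}\le\Big(1-\frac sn\Big)B_n+O(1)\le\Big(\frac{n-1}n\Big)^sB_n+O(1).
\]
We iterate this from $n=L$ down to $L/m$ and use $B_L\le L\log M$. The result is
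\begin{equation}\label{eq:ends}
B_{L/m}\le m^{-s}L\log M+O(1).
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.}
We have $e_n=e_{L+1-n}\le b_n$. Hence the first and the last $L/m$ terms of the sum in \eqref{eq:logZ} add up to at most $2B_{L/m}$. Using \eqref{eq:ends} for these terms and \eqref{eq:middle} for the others, we get
\[
\log\|g\|_L\le\Big(m^{-s}+\Big(1-\frac2m\Big)(\kappa+2\eta)\Big)\log M+O(1).
\]
Letting $\eta\to0$ shows that $\kappa(L)\le m^{-s}+(1-2/m)\kappa$. Now let $L\to\infty$ through the multiples of $2m$. This gives $\kappa\le\frac12m^{1-s}$. Since $s>1$ and $m$ is arbitrary, $\kappa=0$. \qed

\section{Rank-sensitive Bohnenblust--Hille inequalities}\label{sec:BH}

We return to the torus and prove the inequality on which the applications rest.

\begin{theorem}\label{thm:BH}
Let $K,k,H\ge1$ and $\frac{2k}{k+1}<p\le2$. If $\Lambda\subset\Z^{(\mathbb N)}$ has type $(K,k)$ and height at most $H$, then
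\[
\|\widehat f\|_p\le C(K,k,p)\,(\log 2H)^{3/2}\,\|f\|_\infty,\qquad f\in\Pol_\Lambda .
\]
\end{theorem}

The argument has two independent parts. The first is analytic and holds for any linear map $T$. The second selects $T$, and is the only place where the height matters. Below, $|x|$ is the Euclidean norm, $x\otimes x$ is the matrix $xx^{\mathsf T}$, and $\langle v,w\rangle=\sum_jv_jw_j$ is bilinear.

\subsection{A trace-norm form of Littlewood's inequality}

\begin{proposition}\label{prop:trace}
Let $\Lambda\subset\Z^N$ have type $(K,k)$ and let $B\subset\Lambda$ be nonempty. Let $T\colon\R^N\to\R^r$ be linear, with $|T\alpha|\le1$ for all $\alpha\in B$. Then, for every $\varepsilon>0$ and $f\in\Pol_\Lambda$,
\[
\tr\Big[\Big(\sum_{\alpha\in B}|\widehat f(\alpha)|^2\,T\alpha\otimes T\alpha\Big)^{1/2}\Big]
\le C(K,k,\varepsilon)\,|B|^\varepsilon\,\|f\|_\infty .
\]
\end{proposition}

Suppose that each monomial of $B$ contains exactly one variable of a given block, to the first power, and that $T$ is the coordinate projection onto that block. The matrix is then diagonal, and the left side is the usual mixed $\ell_1(\ell_2)$-norm. We begin with the case in which $T$ is bounded on the whole spectrum.

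\begin{lemma}\label{lem:gradient}
Let $E\subset\Z^N$ be finite, and let $T\colon\R^N\to\R^r$ be linear with $|T\alpha|\le1$ on $E$. Suppose that $n\ge2$ and $\|g\|_n\le\Gamma\|g\|_2$ for all $g\in\Pol_E$. For $F\in\Pol_E$ put
\[
W=\sum_{\alpha\in E}|\widehat F(\alpha)|^2\,T\alpha\otimes T\alpha .
\]
Then $\tr W^{1/2}\le2\Gamma|E|^{1/n}\|F\|_\infty$.
\end{lemma}

\begin{proof}
Define
\[
D(z)=\sum_{\alpha\in E}\widehat F(\alpha)z^\alpha\,T\alpha\in\C^r,\qquad z\in\TT^N .
\]
For $v\in\R^r$, the function $t\mapsto\sum_\alpha\widehat F(\alpha)z^\alpha e^{it\langle v,T\alpha\rangle}$ takes only values of $F$, so it is bounded by $\|F\|_\infty$ on $\R$. Bernstein's inequality bounds its derivative at $0$ by $\max_{\beta\in E}|\langle v,T\beta\rangle|\,\|F\|_\infty$. Separating real and imaginary parts, we find that
\begin{equation}\label{eq:bernstein}
|\langle v,D(z)\rangle|\le2\|F\|_\infty\max_{\beta\in E}|\langle v,T\beta\rangle|,
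\qquad v\in\C^r .
\end{equation}

Let $W^{-1/2}$ be the inverse of $W^{1/2}$ on the range of $W$, extended by zero on the kernel. We apply \eqref{eq:bernstein} with $v=v(z)=W^{-1/2}\overline{D(z)}$ and integrate over $z$. By orthogonality of the characters, $\int\overline D\,D^{\mathsf T}=W$. Hence
\[
\int\langle v(z),D(z)\rangle\,dz=\tr(W^{-1/2}W)=\tr W^{1/2}.
\]
For $\beta\in E$, the function $z\mapsto\langle v(z),T\beta\rangle$ is the conjugate of an element of $\Pol_E$. The square of its $L_2$-norm is
\[
\langle W^{-1/2}WW^{-1/2}T\beta,T\beta\rangle\le|T\beta|^2\le1 .
\]
Its $L_n$-norm is therefore at most $\Gamma$, and
\[
\int\max_{\beta\in E}|\langle v(z),T\beta\rangle|\,dz
\le\Big(\sum_{\beta\in E}\int|\langle v(z),T\beta\rangle|^n\,dz\Big)^{1/n}
\le\Gamma|E|^{1/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Assume that $\|f\|_\infty=1$. Let $E_0=\Lambda\cap\operatorname{span}B$, so that $|E_0|\le K|B|^k$. The Fourier projection onto the subgroup $\Z^N\cap\operatorname{span}B$ is an average of translations. So is the multiplier
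\[
\alpha\mapsto e^{-|T\alpha|^2}=\E\,e^{i\sqrt2\langle G,T\alpha\rangle},
\]
where $G$ is a standard Gaussian vector in $\R^r$. It follows that
\[
\Big\|\sum_{\alpha\in E_0}e^{-|T\alpha|^2}\widehat f(\alpha)z^\alpha\Big\|_\infty\le1 .
\]

Put $R=(1+\log|E_0|)^{1/2}$ and $E=\{\alpha\in E_0:|T\alpha|\le R\}$. Let $F$ be the part of the last sum indexed by $E$. The omitted coefficients have total modulus at most $|E_0|e^{-R^2}\le1$, so $\|F\|_\infty\le2$. Moreover $B\subset E$, and $|\widehat F(\alpha)|\ge e^{-1}|\widehat f(\alpha)|$ on $B$.

We apply Lemma~\ref{lem:gradient} to $F$ and $T/R$. The trace of the square root is monotone on positive semidefinite matrices, so the quantity to be estimated is at most $4eR\,\Gamma|E_0|^{1/n}$. By Theorem~\ref{thm:moments} we may take $\Gamma=C(K,k,n)|E_0|^{1/n}$. Choosing $n$ with $2k/n<\varepsilon$ finishes the proof.
\end{proof}

\subsection{The choice of the linear map}
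We need a map $T$ that places a large part of a given set in the unit ball and spreads it over many directions. The following determinant argument is a variant of the one in \cite{DV}.

\begin{lemma}\label{lem:select}
Let $A\subset\Z^N\setminus\{0\}$ have $M\ge2$ elements and height at most $H$. Put $\ell=1+\log(1+M^2H^2)$. There are a set $B\subset A$ with $|B|\ge M/2$ and a linear map $T$ with $|T\alpha|\le1$ on $B$, such that
\[
\tr\Big[\Big(\sum_{\alpha\in B}T\alpha\otimes T\alpha\Big)^{1/2}\Big]\ge\frac{\sqrt{M\rk B}}{3\ell^{3/2}} .
\]
\end{lemma}

\begin{proof}
Some coordinate projection onto $\rk A$ coordinates is injective on the span of $A$. Composing with it, we may assume that $N\le M$. For $B\subset A$ put
\[
S_B=\sum_{\alpha\in B}\alpha\otimes\alpha,\qquad\Phi(B)=\log\det(I+S_B).
\]
Let $\lambda_1,\dots,\lambda_{\rk B}$ be the nonzero eigenvalues of $S_B$. Each is at most $M^2H^2$. Their product is, up to sign, a coefficient of the characteristic polynomial of an integer matrix, so it is at least $1$. The inequalities $1+\lambda\ge2\sqrt\lambda$ and $\log(1+\lambda)\le\frac\lambda{1+\lambda}(1+\log(1+\lambda))$ now give
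\begin{equation}\label{eq:Phi}
(\log2)\rk B\le\Phi(B)\le\ell\sum_i\frac{\lambda_i}{1+\lambda_i}\le M\ell .
\end{equation}

For $\alpha\in B$ let $\tau_B(\alpha)=\langle(I+S_B)^{-1}\alpha,\alpha\rangle$. The determinant formula for a rank-one perturbation shows that
\[
\Phi(B\setminus\{\alpha\})=\Phi(B)+\log(1-\tau_B(\alpha))\le\Phi(B)-\tau_B(\alpha).
\]
Start with $B=A$. As long as some $\alpha\in B$ satisfies $\tau_B(\alpha)>4\ell\,\Phi(B)/M$, remove it. Each removal multiplies $\Phi$ by a factor of at most $e^{-4\ell/M}$. After $\lceil M/2\rceil$ removals we would be left with a nonempty set on which $\Phi\le M\ell e^{-2\ell}<\log2$, contrary to \eqref{eq:Phi}. The procedure therefore stops at a set $B$ with $|B|\ge M/2$.

For this set define
\[
T=\Big(\frac M{4\ell\,\Phi(B)}\Big)^{1/2}(I+S_B)^{-1/2}.
\]
The stopping condition says that $|T\alpha|\le1$ on $B$. By \eqref{eq:Phi}, the trace in question equals
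\[
\Big(\frac M{4\ell\,\Phi(B)}\Big)^{1/2}\sum_i\Big(\frac{\lambda_i}{1+\lambda_i}\Big)^{1/2}
\ge\frac{\sqrt{M\Phi(B)}}{2\ell^{3/2}}\ge\frac{\sqrt{M\rk B}}{3\ell^{3/2}} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BH}}
Let $\|f\|_\infty=1$, and let $c_1^*\ge c_2^*\ge\cdots$ be the moduli of the nonzero coefficients of $f$. Clearly $c_1^*\le1$. For $M\ge2$, let $A$ consist of the frequencies of the $M$ largest coefficients, and take $B$ and $T$ from Lemma~\ref{lem:select}. Since $|\widehat f|\ge c_M^*$ on $B$, Proposition~\ref{prop:trace} gives
\[
c_M^*\,\frac{\sqrt{M\rk B}}{3\ell^{3/2}}\le C(K,k,\varepsilon)M^{\varepsilon/2}.
\]
As $\ell\le C\log(2M)\log(2H)$, we conclude that
\begin{equation}\label{eq:coefficient}
c_M^*\le C(K,k,\varepsilon)\,(\log2H)^{3/2}\,\frac{M^\varepsilon}{\sqrt{M\rk B}}
\end{equation}
for some $B\subset\Lambda$ with $|B|\ge M/2$.

By the type condition, $\rk B\ge(M/2K)^{1/k}$. The right side of \eqref{eq:coefficient} is therefore at most a constant times $(\log2H)^{3/2}M^{\varepsilon-\frac{k+1}{2k}}$. This sequence is $p$-summable as soon as $\varepsilon<\frac{k+1}{2k}-\frac1p$. \qed

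\section{Sidon exponents, Rider sets and unions}\label{sec:unions}

We now show that the exponent in Theorem~\ref{thm:BH} cannot be lowered, even for random signs, and derive the consequences announced in the introduction.

\begin{theorem}\label{thm:exponent}
Every set $\Lambda\subset\Z^{(\mathbb N)}$ of bounded height satisfies
\[
\sigma(\Lambda)=\rho(\Lambda)=\frac{2\dim\Lambda}{\dim\Lambda+1},
\]
where the right side is read as $2$ if $\dim\Lambda=\infty$.
\end{theorem}

The lower bound comes from the Kahane--Salem--Zygmund estimate \cite{Kahane}, with the rank in place of the number of variables.

\begin{lemma}\label{lem:KSZ}
If $B\subset\Z^N$ has rank $r\ge1$ and height at most $H$, then
\[
\E\Big\|\sum_{\alpha\in B}\epsilon_\alpha z^\alpha\Big\|_\infty\le C\sqrt{|B|\,r\log(2rH)} .
\]
\end{lemma}

\begin{proof}
Choose $r$ coordinates such that the projection onto them is injective on the span of $B$. Every linear functional on this span factors through the projection. Writing $z_j=e^{i\theta_j}$, we see that the supremum is unchanged if the other variables are set equal to $1$.

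By Bernstein's inequality, the supremum over $\TT^r$ is at most twice the maximum over the product of $r$ copies of the roots of unity of order $\lceil2\pi rH\rceil$. At each of these points the sum is subgaussian with variance parameter $|B|$. The usual bound for the expected maximum completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Theorem~\ref{thm:BH} gives $\sigma(\Lambda)\le2\dim\Lambda/(\dim\Lambda+1)$. Suppose that $\Lambda$ is $p$-Rider with $p<2$, and put $k=p/(2-p)$. Testing the Rider inequality on $\sum_{\alpha\in B}z^\alpha$ and using Lemma~\ref{lem:KSZ}, we obtain
\[
|B|^{1/k}=|B|^{2/p-1}\le C\rk B\,\log(2H\rk B)
\]
for all finite nonempty $B\subset\Lambda$. Hence $\dim\Lambda\le k$, which means that $2\dim\Lambda/(\dim\Lambda+1)\le p$. Since $\rho(\Lambda)\le\sigma(\Lambda)$, the three quantities coincide.
\end{proof}

\subsection{The Rider problem and the union problem}

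\begin{corollary}\label{cor:union}
Let $1\le p<2$, and let $\Lambda,\Lambda_1,\Lambda_2\subset\Z^{(\mathbb N)}$ have bounded height.
\begin{enumerate}
\item If $\Lambda$ is $p$-Rider, then it is $t$-Sidon for every $t>p$.
\item We have $\sigma(\Lambda_1\cup\Lambda_2)=\max\{\sigma(\Lambda_1),\sigma(\Lambda_2)\}$. In particular, if $\Lambda_1$ and $\Lambda_2$ are $p$-Sidon, then their union is $t$-Sidon for every $t>p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion restates $\sigma(\Lambda)=\rho(\Lambda)$. For the second, if $\Lambda_i$ has type $(K_i,k)$ for $i=1,2$, then $\Lambda_1\cup\Lambda_2$ has type $(K_1+K_2,k)$. Thus the dimension of the union is the larger of the two dimensions, and Theorem~\ref{thm:exponent} applies.
\end{proof}

\begin{remark}
Let $A$ be a set of integers greater than $1$, none of them divisible by the $q$-th power of a prime. The exponent vectors of their prime factorizations form a set $\Lambda$ of height at most $q-1$. By Kronecker's theorem, $\sup_{t\in\R}|\sum_{n\in A}a_nn^{-it}|$ equals the norm of the associated element of $\Pol_\Lambda$. Hence an inequality
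\[
\Big(\sum_{n\in A}|a_n|^p\Big)^{1/p}\le C\sup_{t\in\R}\Big|\sum_{n\in A}a_nn^{-it}\Big|
\]
holds for some $p<2$ and all finite sums if and only if the following is true. There are $K,k$ such that every multiplicative group of rank $r$ contains at most $Kr^k$ elements of $A$.
\end{remark}

\subsection{Sidon constants of finite sets}
For a finite nonempty set $\Lambda$ define
\[
\Delta(\Lambda)=\max_{\emptyset\ne B\subset\Lambda}\Big(\frac{|B|}{\rk B}\Big)^{1/2}.
\]

\begin{theorem}\label{thm:sidon}
If $\Lambda$ is finite and nonempty, of type $(K,k)$ and of height at most $H$, then for every $\varepsilon>0$
\[
\frac{c\,\Delta(\Lambda)}{\sqrt{\log(2H|\Lambda|)}}\le\sid(\Lambda)
\le C(K,k,\varepsilon)\,(\log2H)^{3/2}\,|\Lambda|^\varepsilon\,\Delta(\Lambda),
\]
where $c>0$ is absolute.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:KSZ}, applied to a set $B$ attaining the maximum. For the upper bound, the set $B$ in \eqref{eq:coefficient} has $\rk B\ge M/(2\Delta(\Lambda)^2)$. Thus
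\[
c_M^*\le C(K,k,\varepsilon)(\log2H)^{3/2}\Delta(\Lambda)M^{\varepsilon-1},
\]
and we sum over $M\le|\Lambda|$.
\end{proof}

\section{Polynomial constants on Hamming schemes}\label{sec:hamming}

The group $C_q^N$ has no small rotations, so Lemma~\ref{lem:gradient} is not available there. One can use instead the averaging operators of \cite{DGMMM}, together with Markov's inequality as in \cite{FHKL}. The exponent is again determined by the rank, while the support size affects only the constant.

\begin{theorem}\label{thm:hamming}
Let $q$ be prime, and let $\Lambda\subset\mathbb F_q^N$ have type $(K,k)$ and order at most $d$. For $\frac{2k}{k+1}<p\le2$ and $\varepsilon>0$,
\[
\|\widehat f\|_p\le C(K,k,p,\varepsilon)\,d^{2+\varepsilon}\,\|f\|_{L_\infty(C_q^N)},
\qquad f\in\Pol_\Lambda .
\]
\end{theorem}

\begin{proof}
Assume that $\|f\|_\infty=1$, and define $c_M^*$ as before. For $M<2K$ we use $c_M^*\le1$. For $M\ge2K$, let $A$ consist of the frequencies of the $M$ largest coefficients. Average $f$ over the variables that do not occur in $A$, and call the result $F$. Then $\|F\|_\infty\le1$, and $\widehat F=\widehat f$ on $A$. The spectrum of $F$ has rank at most $dM$, so it has at most $K(dM)^k$ elements.

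Let $E_i$ denote the average in the $i$-th variable, and put $D_i=I-E_i$. Given a point $x$ and a set $S$ of coordinates, consider
\[
P(t)=\Big(\prod_{i\in S}\big(tI+(1-t)E_i\big)F\Big)(x)
=\sum_\alpha t^{|S\cap\supp\alpha|}\widehat F(\alpha)x^\alpha .
\]
This polynomial has degree at most $d$ and is bounded by $1$ on $[0,1]$. Markov's inequality gives $|\sum_{i\in S}D_iF(x)|=|P'(1)|\le2d^2$. Choosing $S$ according to the signs of the real or imaginary parts, we get $\sum_i|D_iF(x)|\le8d^2$.

Fix $\eta>0$. Theorem~\ref{thm:moments} with $n=4$, combined with H\"older's inequality $\|g\|_2^3\le\|g\|_1\|g\|_4^2$, shows that $\|D_iF\|_2\le C(dM)^\eta\|D_iF\|_1$, where $C=C(K,k,\eta)$. Put $w_i=|\{\alpha\in A:\alpha_i\ne0\}|^{1/2}$ and $\Sigma=\sum_iw_i$. By Parseval's identity,
\[
c_M^*\,\Sigma\le\sum_i\|D_iF\|_2\le8Cd^2(dM)^\eta .
\]

It remains to bound $\Sigma$ from below. Relabel the variables so that $w_1\ge w_2\ge\cdots$, and let $r=\lfloor(M/2K)^{1/k}\rfloor\ge1$. At most $Kr^k\le M/2$ elements of $A$ are supported in the first $r$ coordinates. Since $w_i\le\Sigma/r$ for $i>r$,
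\[
\frac M2\le\sum_{i>r}w_i^2\le\frac{\Sigma^2}r .
\]
Consequently $c_M^*\le C(K,k,\eta)\,d^{2+\eta}M^{\eta-\frac{k+1}{2k}}$. The assertion follows on choosing $\eta<\min\{\varepsilon,\frac{k+1}{2k}-\frac1p\}$.
\end{proof}

\begin{remark}
We do not know whether the factor $d^{2+\varepsilon}$ can be removed. Doing so would extend Corollary~\ref{cor:union} to the whole Walsh system. On the torus, some restriction on the height is needed in Theorem~\ref{thm:exponent}: a Hadamard lacunary set in one variable is Sidon, although it has rank one. For arbitrary subsets of $\Z$ the rank would have to be replaced by the size of a largest quasi-independent subset, and our use of Bernstein's inequality does not apply in that setting.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A.~Ba\v{c}kurs and M.~Bavarian, \emph{On the sum of $L_1$ influences}, IEEE Conference on Computational Complexity (2014), 132--143.

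\bibitem{BK} M.~Bateman and N.~H. Katz, \emph{New bounds on cap sets}, J. Amer. Math. Soc. \textbf{25} (2012), 585--613.

\bibitem{Bayart} F.~Bayart, \emph{Multiple summing maps: coordinatewise summability, inclusion theorems and $p$-Sidon sets}, J. Funct. Anal. \textbf{274} (2018), 1129--1154.

\bibitem{Blei84} R.~Blei, \emph{Combinatorial dimension and certain norms in harmonic analysis}, Amer. J. Math. \textbf{106} (1984), 847--887.

\bibitem{Blei18} R.~Blei, \emph{From Parseval to Grothendieck and a little beyond, part I}, arXiv:1812.05412.

\bibitem{CC} E.~Carlen and D.~Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. \textbf{19} (2009), 373--405.

\bibitem{DGMMM} A.~Defant, D.~Galicer, M.~Mansilla, M.~Masty{\l}o and S.~Muro, \emph{Support-sensitive Bohnenblust--Hille inequalities and local invariants on Hamming schemes}, arXiv:2607.05594.

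\bibitem{Drury} S.~W. Drury, \emph{Sur les ensembles de Sidon}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 162--163.

\bibitem{DV} J.~Dunagan and S.~Vempala, \emph{Optimal outlier removal in high-dimensional spaces}, J. Comput. System Sci. \textbf{68} (2004), 335--373.

\bibitem{ER} R.~E. Edwards and K.~A. Ross, \emph{$p$-Sidon sets}, J. Funct. Anal. \textbf{15} (1974), 404--427.

\bibitem{FHKL} Y.~Filmus, H.~Hatami, N.~Keller and N.~Lifshitz, \emph{On the sum of the $L_1$ influences of bounded functions}, Israel J. Math. \textbf{214} (2016), 167--192.

\bibitem{Horn} A.~Horn, \emph{A characterization of unions of linearly independent sets}, J. London Math. Soc. \textbf{30} (1955), 494--496.

\bibitem{Iv} P.~Ivanisvili, \emph{Polynomial growth of Bohnenblust--Hille constants on the Hamming cube}, arXiv:2609.12427.

\bibitem{JW} G.~W. Johnson and G.~S. Woodward, \emph{On $p$-Sidon sets}, Indiana Univ. Math. J. \textbf{24} (1974), 161--167.

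\bibitem{Kahane} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{LLQR} P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza, \emph{Thin sets of integers in harmonic analysis and $p$-stable random Fourier series}, arXiv:0902.2625.

\bibitem{LR} P.~Lef\`evre and L.~Rodr\'iguez-Piazza, \emph{$p$-Rider sets are $q$-Sidon sets}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1829--1838.

\bibitem{LQR} D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza, \emph{Some new thin sets of integers in harmonic analysis}, J. Anal. Math. \textbf{86} (2002), 105--138.

\bibitem{PT} D.~M. Pellegrino and E.~V. Teixeira, \emph{Polynomial growth of complex polynomial Bohnenblust--Hille constants}, arXiv:2608.16584.

\bibitem{Rider} D.~Rider, \emph{Randomly continuous functions and Sidon sets}, Duke Math. J. \textbf{42} (1975), 759--764.

\bibitem{RP} L.~Rodr\'iguez-Piazza, \emph{Caract\'erisation des ensembles $p$-Sidon p.s.}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 237--240.

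\bibitem{SV} J.~Slote and A.~Volberg, \emph{Polynomial Bohnenblust--Hille bounds for product of cyclic groups}, arXiv:2609.07758.

\end{thebibliography}

\end{document}
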